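# Degree-constrained spanning trees for infinite dimensional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic length of the shortest spanning tree of maximal degree at most $\Delta_n$ through $n$ independent Gaussian elements of a Hilbert space. The result covers every covariance operator of infinite rank and every sequence $\Delta_n$. In high but fixed dimension, a degree bound is known to cost almost nothing. We characterize the covariance operators for which this remains true in infinite dimension, and show that it fails under polynomial decay of the eigenvalues. In that case the limiting constant for $\Delta_n=n^\kappa$ decreases strictly in $\kappa$ up to an explicit threshold $\kappa_*$. Moreover, almost all vertices of a nearly minimal tree are leaves attached to vertices of degree $n^{\kappa_*+o(1)}$. For Brownian motion, $\kappa_*=(7-4\sqrt3)/3$.

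## 1 Introduction

Let $X_1,\dots,X_n$ be i.i.d. points in a normed space. For $\Delta\in\{2,3,\dots,\infty\}$ set
$$
T_n(\Delta):=\min\Big\{\sum_{\{i,j\}\in\mathcal T}\|X_i-X_j\|:\ \mathcal T\text{ is a spanning tree with all degrees}\le\Delta\Big\}.
$$
Thus $T_n(\infty)$ is the length of the minimum spanning tree and $T_n(2)$ is the length of the shortest Hamiltonian path.

For uniform points in the unit cube of $\mathbb R^d$, $d\ge2$, the ratio $T_n(\Delta)/n^{1-1/d}$ converges to a constant $\beta_{\Delta,d}$. This goes back to Beardwood et al. (1959) for $\Delta=2$; see Steele (1988) for $\Delta=\infty$. Frieze and Pegden (2017) treat general $\Delta$. They prove that $\beta_{\Delta,d}$ decreases strictly in $\Delta$ up to the strict kissing number of $\mathbb R^d$, where it reaches $\beta_{\infty,d}$.

These differences fade as the dimension grows. Bertsimas and van Ryzin (1990) showed that $\beta_{\infty,d}\sim\sqrt{d/(2\pi e)}$ and conjectured the same for $\beta_{2,d}$, which was proved by Rhee (1992). In addition, the degree distribution of the minimum spanning tree has a proper limit as $d\to\infty$ (Penrose, 1996).

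Spanning trees are also a basic tool of nonparametric statistics (Friedman and Rafsky, 1979), and they can be formed for curves just as well as for vectors. This leads to the problem studied here: *is a degree bound asymptotically free in infinite dimension, and if not, how large must the degrees of a short tree be?* We have not seen this formulated as a conjecture, and we know of no answer for any infinite-dimensional Gaussian law.

Two lines of work give partial information. The first is deterministic. In every Euclidean dimension $T_n(3)\le\frac53T_n(\infty)$ (Khuller et al., 1996), and the factor has since been lowered to $1.514$ (Han et al., 2026). The second concerns approximation of a Gaussian measure by finite sets. Luschgy and Pagès (2004) found the sharp error of optimal codebooks. Dereich (2003) and Dereich and Lifshits (2005) treated random codebooks, that is, nearest neighbor distances. Under their regularity conditions, the case $\Delta=\infty$ of our Theorem 1 is essentially a consequence of their results. For empirical measures in Wasserstein distance, rates were obtained by Boissard and Le Gouic (2014) and Lei (2020).

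None of this determines the constant under a degree bound. The obstacle is that short edges share their endpoints. Such *hubs* are a familiar feature of high-dimensional data (Radovanović et al., 2010), and their mere occurrence is not new. We quantify how much length they save and which degrees are needed to save it.

Our proofs use several known ideas. Changing the measure to analyze a random codebook is standard in source coding (Dembo and Kontoyiannis, 2002). Couplings with constraints on the information and on the output law appear in Saldi et al. (2015), Chen et al. (2025) and Liu (2026). Assembling a tour from assignments goes back to Karp (1979).

In Section 2 we motivate and state a formula for $T_n(\Delta)$. Section 3 contains its consequences: a criterion for bounded degrees to suffice, the degree threshold, and the structure of nearly minimal trees. Section 4 evaluates the constants for Brownian motion. The proofs are in Section 5.

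## 2 A formula for $T_n(\Delta)$

We work throughout under the following condition.

**Assumption 1.** The $X_i$ are i.i.d. with a centered Gaussian law $\mu$ on a separable Hilbert space $H$. The covariance operator has infinitely many positive eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$.

We may take the corresponding eigenvectors $e_k$ to span $H$ and write $x=\sum_k\sqrt{\lambda_k}\,x_ke_k$. Under $\mu$ the scores $x_k$ are independent and standard normal.

To guess the answer, root a tree of maximal degree $\Delta$, and let $\pi$ be the law of a randomly chosen vertex together with its parent. The first marginal of $\pi$ is close to $\mu$. There are fewer than $n$ possible parents, so the density of $\pi$ with respect to $\mu\otimes\mu$ is at most about $n$. No parent has more than $\Delta$ children, so the second marginal is at most about $\Delta\mu$. We replace these two bounds by bounds on relative entropies and consider only Gaussian laws $\pi$.

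Let $x,\xi$ be independent standard normal variables. For $\rho\in[0,1)$ and $\sigma>0$ put
$$
y=\sigma\big(\rho x+\sqrt{1-\rho^2}\,\xi\big).\tag{1}
$$
The mean squared difference, the mutual information, and the relative entropy of $y$ with respect to $N(0,1)$ are
$$
q(\rho,\sigma)=(1-\sigma)^2+2\sigma(1-\rho),\qquad I(\rho)=-\tfrac12\log(1-\rho^2),\qquad J(\sigma)=\tfrac12(\sigma^2-1)-\log\sigma .
$$
This suggests defining, for $R>0$ and $K\in[0,\infty]$,
$$
\mathcal D(R,K):=\inf\Big\{\sum_k\lambda_kq(\rho_k,\sigma_k):\ \sum_k\big(I(\rho_k)+J(\sigma_k)\big)\le R,\ \ \sum_kJ(\sigma_k)\le K\Big\}.\tag{2}
$$
Our first theorem confirms the guess, without any regularity condition on the eigenvalues.

**Theorem 1.** *Let Assumption 1 hold. For every sequence $\Delta_n\in\{2,3,\dots,\infty\}$,*
$$
\frac{T_n(\Delta_n)}{n\sqrt{\mathcal D(\log n,\log\Delta_n)}}\to1\quad\text{in }L^1,\qquad n\to\infty .
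$$

**Remark 1.** The proof shows that the shortest closed tour has the same asymptotics as $T_n(2)$.

## 3 Main results

For $\theta>0$ let $N(\theta):=\sum_k\min\{1,\lambda_k/\theta\}$. This is an effective dimension of $\mu$ at resolution $\theta$. The next result says when the collapse of the constants in high dimension carries over.

**Theorem 2.** *Let Assumption 1 hold and fix $2\le\Delta<\infty$. Then $T_n(\Delta)/T_n(\infty)\to1$ in probability if and only if*
$$
\#\{k:\theta<\lambda_k\le2\theta\}=o\big(N(\theta)\big),\qquad\theta\to0.\tag{3}
$$

Condition (3) does not involve $\Delta$. Hence either a Hamiltonian path is asymptotically optimal, or no fixed degree suffices. Exponentially decaying eigenvalues satisfy (3). Polynomially decaying eigenvalues do not, and we now study them in detail.

**Assumption 2.** We have $\lambda_k=\ell(k)k^{-a}$, where $a>1$ and $\ell$ is slowly varying.

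For $t>0$ and $\alpha\in[0,\infty)$, let $(\rho,\sigma)$ be the unique minimizer of
$$
F_{t,\alpha}(\rho,\sigma):=\tfrac t2\,q(\rho,\sigma)+I(\rho)+(1+\alpha)J(\sigma).\tag{4}
$$
For $\alpha=\infty$ take $\sigma=1$ and $\rho/(1-\rho^2)=t$. Evaluating at $t=x^{-a}$, define
$$
r_\alpha=\int_0^\infty(I+J)\,dx,\qquad j_\alpha=\int_0^\infty J\,dx,\qquad q_\alpha=\int_0^\infty tq\,dx .
$$
Finally, set $\kappa_\alpha:=j_\alpha/r_\alpha$ and $\kappa_*:=\kappa_0>0$. As $\alpha$ runs through $[0,\infty]$, the number $\kappa_\alpha$ takes every value in $[0,\kappa_*]$.

**Theorem 3.** *Let Assumptions 1 and 2 hold, and suppose that $\log\Delta_n/\log n\to\kappa\in[0,\infty]$. Then*
$$
\frac{T_n(\Delta_n)}{n\sqrt{\lambda_{\lfloor\log n\rfloor}\log n}}\to\beta(\kappa)\quad\text{in }L^1,
$$
*where $\beta(\kappa_\alpha)=(q_\alpha r_\alpha^{a-1})^{1/2}$. The function $\beta$ is continuous, strictly decreasing on $[0,\kappa_*]$, and constant on $[\kappa_*,\infty]$.*

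Thus degrees of order $n^{o(1)}$ give no first-order advantage over a path. The hierarchy of Frieze and Pegden (2017) reappears on the polynomial scale, with $n^{\kappa_*}$ in the role of the kissing number. Our last result shows that this is also the degree seen from a typical vertex.

**Theorem 4.** *Let Assumptions 1 and 2 hold. Let $\mathcal T_n$ be spanning trees of the sample whose lengths are $(1+o_P(1))T_n(\infty)$. Then, for every $\delta>0$, all but $o_P(n)$ vertices of $\mathcal T_n$ are leaves whose neighbor has degree between $n^{\kappa_*-\delta}$ and $n^{\kappa_*+\delta}$.*

In particular, this applies to the minimum spanning tree itself.

## 4 Illustration for Brownian motion

For standard Brownian motion in $L^2([0,1])$ we have $\lambda_k\sim(\pi k)^{-2}$, so $a=2$. The limit in Theorem 3 then reads $T_n(\Delta_n)\sim\pi^{-1}\beta(\kappa)\,n/\sqrt{\log n}$.

For $\alpha=0$, equation (5) below gives
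$$
\sigma^2=1-\frac t{(1+t)^2},\qquad I+J=\frac12\Big(\log(1+t)-\frac t{(1+t)^2}\Big),\qquad tq=1-\frac1{(1+t)^2}.
$$
Put $t=x^{-2}$ and use
$$
\int_0^\infty\log(1+x^{-2})\,dx=\pi,\qquad\int_0^\infty\frac{x^2\,dx}{(1+x^2)^2}=\frac\pi4,\qquad\int_0^\infty\log\frac{(1+x^2)^2}{1+x^2+x^4}\,dx=\pi(2-\sqrt3).
$$
This yields $r_0=3\pi/8$, $q_0=3\pi/4$ and $j_0=\frac\pi2(\frac74-\sqrt3)$.

For $\alpha=\infty$ we have $x=((1-\rho^2)/\rho)^{1/2}$. Integration by parts gives
$$
r_\infty=\int_0^1\rho^{1/2}(1-\rho^2)^{-1/2}\,d\rho=\frac{(2\pi)^{3/2}}{\Gamma(1/4)^2}.
$$
Since $dI=-\frac t2\,dq$, a further integration by parts gives $q_\infty=2r_\infty$. We obtain the following.

**Corollary 1.** *For Brownian motion in $L^2([0,1])$ we have $\kappa_*=(7-4\sqrt3)/3\approx0.0239$, and, in $L^1$,*
$$
\frac{\sqrt{\log n}}n\,T_n(\Delta_n)\to
\begin{cases}
4\sqrt\pi/\Gamma(1/4)^2\approx0.5394,&\text{if }\Delta_n=n^{o(1)},\\[2pt]
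3/(4\sqrt2)\approx0.5303,&\text{if }\Delta_n\ge n^{\kappa_*}.
\end{cases}
$$

## 5 Proofs

The letter $C$ denotes constants that depend only on the eigenvalues. We often use the variables $c=\sigma\rho$, $s=\sigma^2$ and $v=s-c^2$, in which
$$
q=1-2c+s=(1-c)^2+v,\qquad I+J=\tfrac12(s-1-\log v),\qquad J=\tfrac12(s-1-\log s).
$$
As functions of $(c,s)$, the first is linear and the other two are convex. Hence $\mathcal D(R,\cdot)$ is convex.

### 5.1 Proof of Theorem 1

We begin with the optimization problem (2).

**Lemma 1.** *For $t>0$ and $\alpha\in[0,\infty)$, the function (4) has a unique minimizer. It is continuous in $(t,\alpha)$ and characterized by*
$$
c=tv,\qquad 1/v=1+t+\alpha(1-1/s).\tag{5}
$$
*With $u=\min\{1,t\}$, it satisfies:*

(a) *$\frac34\le1-\frac t{(1+t)^2}\le s<1$, with equality in the middle if $\alpha=0$;*

(b) *$u/2\le\rho\le2u$, $\ u/2\le tq\le2u$ and $t(1-c)\le u$;*

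(c) *$1-s\le u$ and $\alpha(1-s)\le u$;*

(d) *$\frac14(1-s)^2\le J\le\frac13(1-s)^2$ and $u^2/8\le I+J\le\frac12\log(1+t)$.*

*Proof.* On $\{s>c^2\}$, the function has a positive definite Hessian in $(c,s)$. It tends to infinity at the boundary and at infinity. Its critical point equations are (5), and they force $c>0$. This gives existence, uniqueness and continuity.

We have $s=t^2v^2+v$. If $s\ge1$, then (5) gives $v\le1/(1+t)$, and hence $s\le1-t/(1+t)^2<1$, a contradiction. So $s<1$, and (5) gives $v\ge1/(1+t)$, with equality if $\alpha=0$. This proves (a).

It follows that $t/(1+t)\le c\le u$. Together with $\rho=c/\sigma$ and $tq=t(1-c)^2+c$, this proves (b). The first part of (c) follows from (a). For the second, use $v<1-c^2$:
$$
\alpha(1-s)\le\alpha(1/s-1)=\frac{v+c-1}v\le\frac{c(1-c)}v=t(1-c).
$$
Part (d) follows from the series of $\log s$, from $I\ge\rho^2/2$, and from $v\ge1/(1+t)$. ∎

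Given $\theta>0$ and $\alpha\ge0$, let $(\rho_k,\sigma_k)$ be the minimizer for $t_k=\lambda_k/\theta$. Write $D_{\theta,\alpha}$, $R_{\theta,\alpha}$ and $K_{\theta,\alpha}$ for the three sums in (2), in the order in which they appear there. Set $u_k=\min\{1,t_k\}$, so that $N=N(\theta)=\sum_ku_k$, and let $M=\sum_ku_k^2\le N$. Note that $M\to\infty$ as $\theta\to0$. By Lemma 1,
$$
\tfrac12\theta N\le D_{\theta,\alpha}\le2\theta N,\qquad\tfrac18M\le R_{\theta,\alpha}\le\tfrac12\sum_k\log(1+t_k),\qquad\alpha^2K_{\theta,\alpha}\le\tfrac13M.\tag{6}
$$
Since $q(\rho,1)\le q(\rho,\sigma)/\sigma$, and $1/\sigma-1\le1-s$ for $s\in[\frac34,1]$, the Cauchy–Schwarz inequality also gives
$$
\sum_k\lambda_kq(\rho_k,1)\le D_{\theta,\alpha}+2\theta\sum_ku_k(1-s_k)\le D_{\theta,\alpha}+4\theta\sqrt{MK_{\theta,\alpha}}.\tag{7}
$$

**Lemma 2.** *For all $\theta>0$ and $\alpha\in[0,\infty)$, with the convention $0\cdot\infty=0$,*
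$$
\mathcal D(R,K)\ge D_{\theta,\alpha}+2\theta(R_{\theta,\alpha}-R)+2\theta\alpha(K_{\theta,\alpha}-K).\tag{8}
$$
*If $R,K>0$, there is a pair $(\theta,\alpha)$ such that $R_{\theta,\alpha}=R$ and $K_{\theta,\alpha}\le K$, with $K_{\theta,\alpha}=K$ if $\alpha>0$. For this pair, $\mathcal D(R,K)=D_{\theta,\alpha}$.*

*Proof.* Inequality (8) follows by summing the minimizing property of $(\rho_k,\sigma_k)$ over $k$. For $\gamma_1,\gamma_2\ge0$ define
$$
G(\gamma_1,\gamma_2)=\sum_k\inf_{\rho,\sigma}\{\lambda_kq+\gamma_1(I+J)+\gamma_2J\}.
$$
The $k$-th term lies in $[0,2\lambda_k]$, is upper semicontinuous, and vanishes at $\gamma_1=0$.

For $\gamma_1>0$, put $\theta=\gamma_1/2$ and $\alpha=\gamma_2/\gamma_1$. By uniqueness and continuity of the minimizer, each term is continuously differentiable there, with gradient $(I+J,J)$. By Lemma 1(d), the gradients are locally uniformly summable. Hence $G$ is bounded and continuous on $[0,\infty)^2$, and its gradient is $(R_{\theta,\alpha},K_{\theta,\alpha})$ for $\gamma_1>0$.

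It follows that $G-\gamma_1R-\gamma_2K$ attains its maximum; if $K=\infty$, we fix $\gamma_2=0$. The maximum is positive, because $G(\gamma_1,0)\ge\gamma_1R_{\gamma_1/2,0}$ and $R_{\theta,0}\to\infty$ as $\theta\to0$. It is therefore attained with $\gamma_1>0$, and the first order conditions are the asserted relations. The sequence $(\rho_k,\sigma_k)$ is then feasible in (2), and it is optimal by (8). ∎

For the rest of this subsection, $(\theta,\alpha)$ is the pair that belongs to $(R,K)=(\log n,\log\Delta_n)$, and $D=D_{\theta,\alpha}$. By (6) we have $\theta\to0$, and so $M\to\infty$. If $\alpha>0$, then $K_{\theta,\alpha}\ge\log2$. Hence (6) also gives $\alpha\le\sqrt M$.

**Lemma 3.** *Suppose that $\sum_k(I(\rho_k)+J(\sigma_k))<\infty$. Let $\pi$ be the law on $H\times H$ under which the pairs of scores are independent and distributed as in (1). Then $\pi$ has a positive density $w$ with respect to $\mu\otimes\mu$, and its first marginal is $\mu$. Let $g$ be the $\mu$-density of its second marginal. Under $\pi$,*
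$$
E\log w=\sum_k\big(I(\rho_k)+J(\sigma_k)\big),\qquad\mathrm{Var}(\log w)=\sum_k\big(c_k^2+\tfrac12(1-s_k)^2\big),
$$
$$
\log g=\sum_kJ(\sigma_k)-\tfrac12\sum_k(1-s_k)(\zeta_k^2-1),\tag{9}
$$
*where the $\zeta_k$ are i.i.d. standard normal. If $(\rho_k,\sigma_k)$ are the minimizers for $(\theta,\alpha)$, then $\mu\otimes\mu$-almost everywhere*
$$
\frac{\|x-y\|^2}{2\theta}=\varphi(x)-\log w(x,y)-\alpha\log g(y).\tag{10}
$$
*Here $\varphi$ has mean $D_{\theta,\alpha}/(2\theta)+R_{\theta,\alpha}+\alpha K_{\theta,\alpha}$ and variance at most $M/2$ under $\mu$.*

*Proof.* For a single pair of scores, the two densities are given by
$$
\log w_k=-\frac{(y_k-c_kx_k)^2}{2v_k}+\frac{y_k^2}2-\frac12\log v_k,\qquad\log g_k=\Big(1-\frac1{s_k}\Big)\frac{y_k^2}2-\frac12\log s_k .
$$
The relative entropies are summable. By Kakutani's theorem the product measures are therefore equivalent, with $w=\prod_kw_k$ and $g=\prod_kg_k$. The moments and (9) follow from the display, with $\zeta_k=y_k/\sigma_k$.

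By (5), the terms involving $y_k$ cancel in $\log w_k+\alpha\log g_k+t_k(x_k-y_k)^2/2$. What remains is $t_k(1-c_k)x_k^2/2$ plus a constant. Summation gives (10), and Lemma 1(b) bounds the variance. The mean is found by integrating (10) against $\pi$. ∎

We can now prove the lower bound. Trees are rooted at vertex $1$, and $i^*$ denotes the parent of $i$.

**Lemma 4.** *There are random variables $Z_n$ with $EZ_n=o(n)$ such that the following holds. In every spanning tree of maximal degree at most $\Delta_n$, all but $Z_n$ vertices $i$ satisfy*
$$
\varphi(X_i)\ge E\varphi-M^{3/4}\qquad\text{and}\qquad\|X_i-X_{i^*}\|^2\ge D-6\theta M^{3/4}=(1-o(1))D .
$$

*Proof.* Let $L=M^{1/4}$. We discard the root and three sets of vertices.

First, discard $i$ if $w(X_i,X_j)>ne^L$ for some $j\ne i$. Since $w$ integrates to one, the expected number of these vertices is at most $ne^{-L}$.

Second, if $\alpha>0$, discard $i$ if $g(X_{i^*})>\Delta_ne^L$. There are at most $\Delta_n\#\{j:g(X_j)>\Delta_ne^L\}$ such vertices. This bound does not depend on the tree and has mean at most $ne^{-L}$.

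Third, discard $i$ if $\varphi(X_i)<E\varphi-L\sqrt M$. By Chebyshev's inequality, the expected number is at most $n/(2L^2)$.

For every remaining vertex, (10) gives
$$
\|X_i-X_{i^*}\|^2\ge D-2\theta L(\sqrt M+1+\alpha)\ge D-6\theta M^{3/4}
$$
once $M\ge1$. Finally, $D\ge\theta M/2$ by (6). ∎

For the upper bound we need a rough estimate of nearest neighbor distances, valid for arbitrary eigenvalues. Put
$$
\Psi(\vartheta)=\tfrac12\sum_k\log^+(\lambda_k/\vartheta),\qquad W(\vartheta)=\sum_k\min\{\lambda_k,\vartheta\}.
$$
Let $\Theta_m\in(0,\lambda_1]$ solve $\Psi(\Theta_m)=\log m$, and set $W_m=W(\Theta_m)$. This is Shannon's distortion-rate function at rate $\log m$. We have $q\ge1-\rho^2$ and
$$
\lambda(1-\rho^2)+2\vartheta I(\rho)\ge\min\{\lambda,\vartheta\}+\vartheta\log^+(\lambda/\vartheta).
$$
Summing with $\vartheta=\Theta_n$ gives
$$
W_n\le\mathcal D(\log n,K)\quad\text{for all }K.\tag{11}
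$$

**Lemma 5.** *Let $A_m$ be a sample of size $m$ from $\mu$, independent of $X\sim\mu$. For $1\le m\le n$,*
$$
E\,\mathrm{dist}(X,A_m)^2\le CW_m\le C'(n/m)^{1/2}W_n .
$$

*Proof.* Put $\vartheta_j=e^{2j}\Theta_m$ and $d_j=\#\{k:\lambda_k>\vartheta_j\}$. Let $j_*$ be the first $j\ge0$ with $d_j<16$. If $j_*=0$, then $W_m\ge\lambda_{16}$ and the first inequality is trivial. Otherwise consider, for $j<j_*$, the boxes
$$
B_j(x)=\{y:\lambda_k(x_k-y_k)^2\le\vartheta_j\text{ for all }k\le d_j\}.
$$
For $\delta\le1$, the interval $[z-\delta,z+\delta]$ has standard normal measure at least $\delta e^{-1-z^2/2}$. Also $\Psi(\vartheta_j)\le\log m-jd_j$. Therefore
$$
m\,\mu(B_j(x))\ge\exp\Big((j-1)d_j-\tfrac12\sum_{k\le d_j}x_k^2\Big).
$$
Now use $e^{-z}\le z^{-1/2}$, and the fact that $Ee^{\xi^2/4}=\sqrt2$ for standard normal $\xi$. The probability that $B_j(X)$ misses $A_m$ is then at most $\min\{1,e^{-(j-2)d_j/2}\}\le Ce^{-8j}$.

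Let $\tau$ be the first $j<j_*$ for which $B_j(X)$ meets $A_m$, and set $\tau=j_*$ if there is none. Then $P(\tau=j)\le Ce^{-8j}$ for all $j\le j_*$.

Let $Y^j$ be the first point of $A_m$ in $B_j(X)$, or the first point of $A_m$ if there is none. This choice depends only on the first $d_j$ scores of all the points. So $\sum_{k>d_j}\lambda_k(X_k-Y^j_k)^2$, where the subscripts denote scores, has $L^2$-norm at most $2\sqrt3\sum_{k>d_j}\lambda_k$. By the Cauchy–Schwarz inequality, for $j<j_*$,
$$
E\big[\mathrm{dist}(X,A_m)^2;\tau=j\big]\le4W(\vartheta_j)P(\tau=j)^{1/2}\le Ce^{2j}W_me^{-4j}.
$$
On $\{\tau=j_*\}$ we use the first point of $A_m$. Since $e^{2j_*}\Theta_m\ge\lambda_{16}$, this event contributes at most $Ce^{-4j_*}\le C\Theta_m^2\le CW_m$. Summation proves the first inequality.

For the second, let $\vartheta=\min\{\Theta_m,\lambda_4\}$. If $\vartheta\ge\Theta_n$, then
$$
2\log(\vartheta/\Theta_n)\le\Psi(\Theta_n)-\Psi(\vartheta)\le\log(n/m).
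$$
So $\vartheta/\Theta_n\le(n/m)^{1/2}$ in all cases. It remains to note that $W_m/W_n\le\Theta_m/\Theta_n$ and $\Theta_m\le(\lambda_1/\lambda_4)\vartheta$. ∎

The next result turns a bounded density into a tree.

**Proposition 1.** *Let $\eta\in(0,1)$, $m=\lfloor\eta n\rfloor\ge1$ and $\Delta'\in\mathbb N$. Suppose that $0\le w\le\eta^2m$ and that, almost everywhere,*
$$
f(x):=\int w(x,y)\,\mu(dy)\le1,\qquad g(y):=\int w(x,y)\,\mu(dx)\le\Delta'.
$$
*Put $\omega=1-\int f\,d\mu$. Then*
$$
\frac1nET_n(\Delta'+2)\le\iint\|x-y\|\,w(x,y)\,\mu(dx)\mu(dy)+C\big(\eta^{-1/4}\sqrt\omega+\eta^{3/4}\big)\sqrt{W_n}.
$$
*If $\Delta'=1$, the same bound holds for the shortest closed tour, and hence for $T_n(2)$.*

*Proof.* Let $A=A_m$ be an auxiliary independent sample. Set
$$
\nu(x)=E\,\mathrm{dist}(x,A),\qquad S=\sum_{i\le m}E\,\mathrm{dist}(X,A_i).
$$
Joining each point of $A$ to its nearest predecessor shows that the minimum spanning tree of $A$ has mean length at most $S$. Also $m\int\nu\,d\mu\le S$. By Lemma 5,
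$$
\|\nu\|_{L^2(\mu)}\le C\eta^{-1/4}\sqrt{W_n},\qquad S\le C\eta^{3/4}n\sqrt{W_n}.\tag{12}
$$

Split the sample into consecutive groups of size $m$ and a remainder of size less than $m$. The points $i$ of each group will choose parents $j$ in the preceding group. For such a pair of groups put
$$
h_{ij}=\frac{w(X_i,X_j)}m,\qquad U_i=\sum_jh_{ij},\qquad V_j=\sum_ih_{ij},\qquad z_{ij}=\frac{h_{ij}}{\max\{1,U_i\}\max\{1,V_j/\Delta'\}}.
$$
The matrix $z$ is nonnegative, with row sums at most $1$ and column sums at most $\Delta'$. Moreover,
$$
1-\sum_jz_{ij}\le(1-U_i)^++\sum_jh_{ij}(V_j/\Delta'-1)^+ .
$$
Given $X_i$, the variable $U_i$ has mean $f(X_i)$ and variance at most $\eta^2$. Given $(X_i,X_j)$, the variable $V_j$ has mean at most $\Delta'+\eta^2$ and variance at most $\eta^2\Delta'$. Hence
$$
E\Big[1-\sum_jz_{ij}\,\Big|\,X_i\Big]\le1-f(X_i)+3\eta.\tag{13}
$$

The polytope of nonnegative matrices with these row and column bounds has integral vertices, since its constraint matrix is totally unimodular. We may therefore replace $z$ by a zero-one matrix in the polytope without increasing the affine function
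$$
\sum_{i,j}z_{ij}\|X_i-X_j\|+2\sum_i\Big(1-\sum_jz_{ij}\Big)\mathrm{dist}(X_i,A).\tag{14}
$$
Doing so for all consecutive groups gives a forest in which every vertex has at most $\Delta'$ children. Its roots are the unassigned points, the first group and the remainder.

Join every root to its nearest point of $A$, and add the minimum spanning tree of $A$. Doubling these new edges and taking shortcuts gives a path through the roots. Together with the forest, this path is a spanning tree of maximal degree at most $\Delta'+2$. By (13), its mean length is at most
$$
n\iint\|x-y\|\,w\,d\mu\,d\mu+2n\int(1-f+3\eta)\,\nu\,d\mu+6S .
$$
Since $0\le1-f\le1$, the second integral is at most $(\sqrt\omega+3\eta)\|\nu\|_{L^2(\mu)}$. The first claim follows from (12).

Now let $\Delta'=1$. Then (13) also holds for the columns, with $g$ in place of $f$. In (14) we instead charge $\mathrm{dist}(\cdot,A)$ once for each unassigned row and once for each unassigned column. The forest consists of paths, possibly single points.

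Join both ends of every path to $A$. Then add every edge of the minimum spanning tree of $A$ once or twice, so that all degrees become even. This is possible because any set of an even number of vertices of a tree is the set of odd-degree vertices of a subforest. The resulting multigraph is connected, and shortcutting an Euler circuit gives a closed tour of the sample. Its mean length is at most
$$
n\iint\|x-y\|\,w\,d\mu\,d\mu+n\int(2-f-g+6\eta)\,\nu\,d\mu+6S .
$$
Since $\int(1-g)\,d\mu=\omega$, we conclude as before. ∎

*Proof of Theorem 1.* By Lemma 4, $T_n(\Delta_n)\ge(1-o_P(1))\,n\sqrt D$. Convergence in $L^1$ follows once we show that
$$
\limsup_{n\to\infty}\frac{ET_n(\Delta_n)}{n\sqrt D}\le1.
$$
Passing to subsequences, we may assume that $K_n:=K_{\theta,\alpha}$ is either bounded or tends to infinity.

Fix $\varepsilon,\eta\in(0,\frac12)$ and put $\rho_k'=\rho_k-\varepsilon\rho_k(1-\rho_k)$. Then $1-\rho_k'\le(1+\varepsilon)(1-\rho_k)$, and by convexity of $I$,
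$$
I(\rho_k)-I(\rho_k')\ge\varepsilon\rho_k(1-\rho_k)\frac{\rho_k'}{1-\rho_k'^2}\ge\frac{\varepsilon\rho_k^2}6\ge\frac{\varepsilon u_k^2}{24}.
$$
We choose $\sigma_k'$ and $\Delta'$ according to the two cases.

- If $K_n$ is bounded, take $\sigma_k'=1$ and $\Delta'=1$. By (6) and (7), $\sum_k\lambda_kq(\rho_k',1)\le(1+\varepsilon+o(1))D$.
- If $K_n\to\infty$, take $\sigma_k'=\sigma_k+\varepsilon(1-\sigma_k)$ and $\Delta'=\lfloor e^{(1-\varepsilon/2)K_n}\rfloor$. Then $\Delta'+2\le\Delta_n$ for large $n$. Also $q(\rho_k',\sigma_k')\le(1+\varepsilon)^2q(\rho_k,\sigma_k)$, and $J(\sigma_k')\le(1-\varepsilon)J(\sigma_k)$ by convexity.

Let $\pi',w',g'$ be given by Lemma 3 for the modified sequences. Under $\pi'$, the variable $\log w'$ has mean at most $\log n-\varepsilon M/24$ and variance at most $5M$. By Chebyshev's inequality, $\pi'(w'>\eta^2\lfloor\eta n\rfloor)\to0$.

In the first case $g'=1$. In the second case, (9) and Lemma 1(d) show that $\log g'$ has mean at most $(1-\varepsilon)K_n$ and variance at most $2K_n$. In both cases, $\pi'(g'>\Delta')\to0$.

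We apply Proposition 1 to
$$
w(x,y)=w'(x,y)\,1\{w'(x,y)\le\eta^2\lfloor\eta n\rfloor\}\,1\{g'(y)\le\Delta'\}.
$$
Here $\omega\to0$. By the Cauchy–Schwarz inequality, the double integral is at most $(1+\varepsilon+o(1))\sqrt D$. With (11), the limit superior above is at most $1+\varepsilon+C\eta^{3/4}$. Letting $\varepsilon,\eta\to0$ completes the proof. ∎

### 5.2 Proof of Theorem 2

Let $R=\log n$. Apply (6) and (7) to the pair that belongs to $(R,\log\Delta)$. Replacing all $\sigma_k$ by $1$ gives a sequence that is feasible for $(R,0)$, so
$$
\mathcal D(R,\log\Delta)\le\mathcal D(R,0)\le\big(1+8\sqrt{\log\Delta/N}\big)\,\mathcal D(R,\log\Delta).
$$
By Theorem 1, it therefore suffices to decide when $\mathcal D(R,0)/\mathcal D(R,\infty)\to1$.

Let $\theta_n$ solve $R_{\theta,0}=\log n$, and put $N_*(\theta)=\sum_k\min\{t_k,1/t_k\}^2$. For $\alpha=0$ we have $1-s_k=t_k/(1+t_k)^2$, which lies between $\frac14\min\{t_k,1/t_k\}$ and $\min\{t_k,1/t_k\}$. We claim that, at $\theta=\theta_n$,
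$$
C^{-1}\theta N_*\le\mathcal D(R,0)-\mathcal D(R,\infty)\le C\theta\sqrt{NN_*}.\tag{15}
$$
The upper bound follows from (7) and Lemma 1(d).

For the lower bound, use the one-coordinate form of (10) with $\alpha=0$. It shows that $F_{t,0}(\rho,\sigma)-\min F_{t,0}$ is the relative entropy of the law (1) with respect to the minimizing law. Relative entropy decreases when we pass to the second marginals. For $\sigma=1$ and $t=t_k$, it is therefore at least
$$
\tfrac12(1/s_k-1+\log s_k)\ge\tfrac14(1-s_k)^2.
$$
Every sequence that is feasible for $(R,0)$ has all $\sigma_k=1$. Summing over $k$ proves (15).

Since $\mathcal D(R,\infty)$ is of order $\theta_nN(\theta_n)$, the ratio tends to one if and only if $N_*(\theta_n)/N(\theta_n)\to0$.

We next pass from the sequence $\theta_n$ to all $\theta$. For $\alpha=0$,
$$
t\,\frac{d}{dt}(I+J)=\frac{t^2(3+t)}{2(1+t)^3}.
$$
Hence $R_{\theta,0}$ is continuous and strictly decreasing in $\theta$, and $R_{\theta,0}-R_{2\theta,0}\to\infty$ as $\theta\to0$. For small $\theta$, the interval $[\theta,2\theta]$ thus contains some $\theta_n$. On this interval, $N$ and $N_*$ vary by a factor of at most $4$. So the condition is equivalent to $N_*(\theta)/N(\theta)\to0$ as $\theta\to0$.

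Finally, let $\epsilon(\theta)=\#\{k:\theta<\lambda_k\le2\theta\}/N(\theta)\le1$. Grouping the eigenvalues dyadically and using $N(2^j\theta)\le2^{|j|}N(\theta)$, we get
$$
\frac{\epsilon(\theta)}4\le\frac{N_*(\theta)}{N(\theta)}\le4\sum_{j\in\mathbb Z}2^{-|j|}\epsilon(2^j\theta).
$$
By dominated convergence, $N_*/N\to0$ is equivalent to (3). ∎

### 5.3 Proof of Theorems 3 and 4

Let $d(\theta)=\#\{k:\lambda_k>\theta\}$. We use standard facts on regular variation (Bingham et al., 1987, Section 1.5). Under Assumption 2, the function $d$ is regularly varying at zero with index $-1/a$. Moreover, $d(\lambda_k)\sim k$ and $\lambda_{\lceil xd(\theta)\rceil}/\theta\to x^{-a}$ for $x>0$.

By Potter's bounds and dominated convergence, every continuous $h$ with $|h(t)|\le C\log(1+t)$ satisfies
$$
\frac1{d(\theta)}\sum_kh(\lambda_k/\theta)\to\int_0^\infty h(x^{-a})\,dx,\qquad\theta\to0.
$$
By (5) and Lemma 1(c), the minimizers converge as $\alpha\to\infty$ to the pair defined for $\alpha=\infty$. The bounds in Lemma 1(b) and (d) are uniform in $\alpha$. Hence $r_\alpha$, $j_\alpha$ and $q_\alpha$ are continuous on $[0,\infty]$, with $j_\infty=0$. For each $\alpha\in[0,\infty]$,
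$$
\frac{R_{\theta,\alpha}}{d(\theta)}\to r_\alpha,\qquad\frac{K_{\theta,\alpha}}{d(\theta)}\to j_\alpha,\qquad\frac{D_{\theta,\alpha}}{\theta d(\theta)}\to q_\alpha.\tag{16}
$$

*Proof of Theorem 4.* Take $\alpha=0$ and $\theta=\theta_n$ as in Section 5.2. Let $w,g,\varphi$ be as in Lemma 3. By (16), $K_{\theta,0}\sim\kappa_*\log n$, and $D/\theta$ and $M$ are of order $\log n$. Fix $\delta\in(0,\kappa_*)$.

By Theorem 1, the length of $\mathcal T_n$ is $(1+o_P(1))n\sqrt D$. By Lemma 4 with $\Delta_n=\infty$, all but $o_P(n)$ of its edges have length at least $(1-o(1))\sqrt D$. Hence, for every $\varepsilon>0$, all but $o_P(n)$ edges have length at most $(1+\varepsilon)\sqrt D$.

Say that $i$ is *close* to $j$ if $w(X_i,X_j)\ge n^{1-\varepsilon}$. The preceding bound, the bound on $\varphi$ in Lemma 4, and (10) show that, for every $\varepsilon>0$, all but $o_P(n)$ vertices are close to their parents.

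Let
$$
\mathcal H=\{j:n^{\kappa_*-\delta}\le g(X_j)\le n^{\kappa_*+\delta}\}.
$$
In (9), the coefficients are bounded and their squares sum to $O(\log n)$. Bernstein's inequality for weighted sums of centered $\chi^2$ variables gives a constant $\gamma=\gamma(\delta)>0$ such that, for large $n$,
$$
\pi\big(|\log g-\kappa_*\log n|>\delta\log n\big)\le n^{-\gamma}.
$$
On $\{w\ge n^{1-\varepsilon}\}$ we have $\mu\otimes\mu\le n^{\varepsilon-1}\pi$. So the expected number of pairs with $i$ close to $j$ and $j\notin\mathcal H$ is at most $n^{1+\varepsilon-\gamma}$. Choose $\varepsilon<\min\{\gamma,\delta\}$. Then all but $o_P(n)$ vertices are close to their parents and have their parents in $\mathcal H$. We call these vertices *good*.

By Markov's inequality, $E|\mathcal H|\le n^{1-\kappa_*+\delta}=o(n)$. A vertex with a child either belongs to $\mathcal H$ or is the parent of a vertex that is not good. Hence all but $o_P(n)$ vertices are leaves.

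The number of good vertices whose parent has degree less than $n^{\kappa_*-2\delta}$ is at most $|\mathcal H|\,n^{\kappa_*-2\delta}=o_P(n)$.

Given $X_j$, the number of vertices close to $j$ is binomial with mean at most $n^\varepsilon g(X_j)$. By Chernoff's bound, with probability tending to one, this number is at most $n^{\kappa_*+3\delta}$ for all $j\in\mathcal H$. A tree has at most $2n^{1-\kappa_*-4\delta}$ vertices of degree greater than $n^{\kappa_*+4\delta}$. Together, these vertices therefore have at most $2n^{1-\delta}$ good children. Since $\delta$ can be taken arbitrarily small, the theorem follows. ∎

*Proof of Theorem 3.* Write $\mathcal D_n=\mathcal D(\log n,\log\Delta_n)$ and $L_n=\lambda_{\lfloor\log n\rfloor}\log n$. By Theorem 1, we need to find the limit of $\mathcal D_n/L_n$.

Fix $\alpha\in[0,\infty]$ and put $\theta=\lambda_{\lfloor(\log n)/r_\alpha\rfloor}\sim r_\alpha^a\lambda_{\lfloor\log n\rfloor}$. By (16),
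$$
\frac{R_{\theta,\alpha}}{\log n}\to1,\qquad\frac{K_{\theta,\alpha}}{\log n}\to\kappa_\alpha,\qquad\frac{D_{\theta,\alpha}}{L_n}\to q_\alpha r_\alpha^{a-1}.
$$
Suppose that $\kappa\ge\kappa_\alpha$. Replacing $\theta$ by $(1+\varepsilon)\theta$ multiplies the first two limits by $(1+\varepsilon)^{-1/a}$ and the third by $(1+\varepsilon)^{1-1/a}$. The resulting sequence is feasible for large $n$. This includes the case $\alpha=\infty$, where $K_{\theta,\alpha}=0$. Hence
$$
\limsup_{n\to\infty}\mathcal D_n/L_n\le q_\alpha r_\alpha^{a-1}.
$$
Conversely, suppose that $\alpha=0$, or that $\alpha<\infty$ and $\kappa\le\kappa_\alpha$. Then (8) gives
$$
\liminf_{n\to\infty}\mathcal D_n/L_n\ge q_\alpha r_\alpha^{a-1}.
$$

These two bounds identify the limit for $\kappa=\kappa_\alpha$ with $\alpha<\infty$, and, taking $\alpha=0$, for all $\kappa\ge\kappa_*$. For $\kappa=0$, use the upper bound with $\alpha=\infty$ and let $\alpha\to\infty$ in the lower bound. By continuity of $\kappa_\alpha$, this covers every $\kappa\in[0,\infty]$.

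The function $\beta^2$ is nonincreasing and convex on $(0,\infty)$, because $\mathcal D(R,\cdot)$ has these properties. In particular it is continuous there. It is also continuous at zero, since $\beta(\kappa_\alpha)\to\beta(0)$ as $\alpha\to\infty$.

Finally, suppose that $\beta(\kappa)=\beta(\kappa_*)$ for some $\kappa\in(0,\kappa_*)$. Then the optimal trees with degree bound $\lceil n^\kappa\rceil$ have length $(1+o_P(1))T_n(\infty)$, which contradicts Theorem 4. So $\beta(\kappa)>\beta(\kappa_*)$ for all $\kappa<\kappa_*$. By convexity, $\beta$ is strictly decreasing on $[0,\kappa_*]$. ∎

## References

Beardwood, J., Halton, J. H. and Hammersley, J. M. (1959). The shortest path through many points. *Proc. Cambridge Philos. Soc.* 55, 299–327.

Bertsimas, D. and van Ryzin, G. (1990). An asymptotic determination of the minimum spanning tree and minimum matching constants in geometrical probability. *Oper. Res. Lett.* 9, 223–231.

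Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge University Press.

Boissard, E. and Le Gouic, T. (2014). On the mean speed of convergence of empirical and occupation measures in Wasserstein distance. *Ann. Inst. Henri Poincaré Probab. Stat.* 50, 539–563.

Chen, J., Wang, J., Li, R., Zhou, H., Dong, W., Liu, H. and Yu, Y. (2025). Constrained Gaussian Wasserstein optimal transport with commutative covariance matrices. arXiv:2503.03744.

Dembo, A. and Kontoyiannis, I. (2002). Source coding, large deviations, and approximate pattern matching. *IEEE Trans. Inform. Theory* 48, 1590–1615.

Dereich, S. (2003). Small ball probabilities around random centers of Gaussian measures and applications to quantization. *J. Theoret. Probab.* 16, 427–449.

Dereich, S. and Lifshits, M. A. (2005). Probabilities of randomly centered small balls and quantization in Banach spaces. *Ann. Probab.* 33, 1397–1421.

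Friedman, J. H. and Rafsky, L. C. (1979). Multivariate generalizations of the Wald–Wolfowitz and Smirnov two-sample tests. *Ann. Statist.* 7, 697–717.

Frieze, A. and Pegden, W. (2017). Separating subadditive Euclidean functionals. *Random Structures Algorithms* 51, 375–403.

Han, W., Ismailescu, D. and Kim, G. (2026). Degree-three Euclidean spanning trees within a factor of 1.514 of the minimum. arXiv:2611.23703.

Karp, R. M. (1979). A patching algorithm for the nonsymmetric traveling-salesman problem. *SIAM J. Comput.* 8, 561–573.

Khuller, S., Raghavachari, B. and Young, N. (1996). Low-degree spanning trees of small weight. *SIAM J. Comput.* 25, 355–368.

Lei, J. (2020). Convergence and concentration of empirical measures under Wasserstein distance in unbounded functional spaces. *Bernoulli* 26, 767–798.

Liu, J. (2026). Two-sided bounds for entropic optimal transport via a rate-distortion integral. arXiv:2604.14061.

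Luschgy, H. and Pagès, G. (2004). Sharp asymptotics of the functional quantization problem for Gaussian processes. *Ann. Probab.* 32, 1574–1599.

Penrose, M. D. (1996). The random minimal spanning tree in high dimensions. *Ann. Probab.* 24, 1903–1925.

Radovanović, M., Nanopoulos, A. and Ivanović, M. (2010). Hubs in space: popular nearest neighbors in high-dimensional data. *J. Mach. Learn. Res.* 11, 2487–2531.

Rhee, W. T. (1992). On the travelling salesperson problem in many dimensions. *Random Structures Algorithms* 3, 227–233.

Saldi, N., Linder, T. and Yüksel, S. (2015). Output constrained lossy source coding with limited common randomness. *IEEE Trans. Inform. Theory* 61, 4984–4998.

Steele, J. M. (1988). Growth rates of Euclidean minimal spanning trees with power weighted edges. *Ann. Probab.* 16, 1767–1787.
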